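# The Fine-Grained Complexity of Parameter Synthesis in Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the cost of parameter synthesis grows with the size $N$ of a parametric Markov model that has $k$ parameters. For parametric Markov chains on a fixed graph-preserving box, we show that $O_k(N^{k/2})$ polynomial pieces describe the logarithm of the reachability probability to any precision. This gives a deterministic algorithm that computes the optimal probability to $L$ bits in time $O_k(N^{k/2+O(1)}L^{O(k)})$. Under the strong exponential time hypothesis, the exponent $k/2$ is necessary even for constant error, and the exact problem needs exponent $k$. When all valuations are allowed, the optimal exponent is $(1\pm o(1))k$. For parametric Markov decision processes it is $k+O(1)$ on boxes and $\Theta(k^2)$ on all valuations.

**Keywords:** Parametric Markov decision processes, Parameter synthesis, Fine-grained complexity, Approximation schemes, Macbeath regions

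## 1. Introduction

Parametric Markov chains and Markov decision processes (pMCs, pMDPs) describe random systems in which some probabilities are unknown or can be tuned. One parameter may govern many transitions, as when several components share a failure rate. Parameter synthesis asks for values under which a target is reached with high probability. A typical question is: "How likely can we make the target, and which parameter values achieve this?" The search for finite-state controllers of partially observable MDPs is a problem of this kind [18].

Junges, Katoen, Pérez and Winkler [19] showed that exact synthesis is complete for the existential theory of the reals (ETR). Their hard instances have many parameters and may depend on arbitrarily fine differences in probability. Models in verification typically have many states and few parameters, and numerical answers suffice. In this regime the relevant quantity is the *exponent* of the model size $N$, as a function of the number $k$ of parameters.

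The two basic approaches both lead to exponent at least $k$. The rational function that gives the reachability probability of a pMC can have on the order of $N^k$ monomials, up to logarithmic factors. The probability can also change by a constant when a parameter moves by about $1/N$, so a safe grid has about $N^k$ points.

This article shows that the exponent can be halved for pMCs and, under the strong exponential time hypothesis (SETH), that it cannot be lowered further. It also determines the cost of nondeterminism and of parameter values close to $0$ and $1$. Either feature alone doubles the exponent. Together they make it quadratic in $k$. Table 1 summarises the results.

| | Box: lower | Box: upper | All valuations: lower | All valuations: upper |
|---|---|---|---|---|
| pMC | $k/2$ (Thm 4) | $k/2+O(1)$ (Thm 2) | $k-2\sqrt k$ (Thm 4) | $k+O(1)$ (Thm 3) |
| pMDP | $k$ (Thm 7) | $k+O(1)$ (Thm 6) | $k(k+1)/2$ (Thm 7) | $k^2+O(k)$ (Thm 6) |

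*Table 1: The exponent of $N$ for approximate synthesis in simple models with $k$ parameters. The box is $[1/3,2/3]^k$. Lower bounds assume SETH. The pMDP row covers both existential and universal nondeterminism.*

### Related work

Exact synthesis for pMCs takes polynomial time for fixed $k$ [5], with an exponent that grows with $k$. For pMDPs it is in NP for fixed $k$ [19]. With unboundedly many parameters, approximation and limit-sure problems for bounded-memory strategies have been classified within the polynomial hierarchy [7, 4]. Related robust problems have been classified in the theory of the reals [11]. Tools rely on state elimination [9], on refinement of regions [24], or on polynomial surrogates with statistical guarantees [8]. We know of no earlier worst-case bound with exponent below $k$, and of no earlier lower bound on the exponent.

Our main algorithm draws on convex geometry. The exponent $k/2$ goes back to Dudley's approximation of convex bodies [10]. It also appears, with polynomial dependence on the inverse error, in the optimisation of differences of convex functions [23]. In one dimension, the square root appears in the cooling schedules of Štefankovič, Vempala and Vigoda [27]. Lemma 3 is a version for convex functions of known bounds on the number of Macbeath regions [3, 29, 1]. We give a short proof, using polarity as in [3] and the change of variables of Minty [21]. Expanding the logarithm of a partition function on a zero-free region is Barvinok's method [6].

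The lower bounds split a formula's variables into blocks, as in [22]. The races used to test a coin are in the spirit of Hellman and Cover [16] and Leighton and Rivest [20]. Repeated folding is familiar from work on piecewise linear networks [28].

### Contributions

The central results are the following.

- *On a fixed box, $O_k(N^{k/2})$ polynomial pieces describe the logarithm of the solution function of a pMC (Theorem 1).* The precision affects the degree of the pieces but not their number. The number is optimal up to logarithmic factors, unconditionally (Proposition 1).
- *The optimal exponent for pMCs on a box is $k/2+O(1)$ (Theorems 2 and 4).* The algorithm achieves relative error $2^{-N^{o(1)}}$ within this bound. The lower bound already holds for telling $3/4$ from $1/4$.
- *Exact synthesis needs exponent $k$ (Theorem 5).* Under SETH, exact methods therefore cannot match numerical ones for large $k$.
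- *For pMCs on all valuations, the exponent is $(1\pm o(1))k$ (Theorems 3 and 4).*
- *For pMDPs, the exponent is $k+O(1)$ on a box and $\Theta(k^2)$ on all valuations (Theorems 6 and 7).* The reason is that a pMDP can extract order $k^2\log N$ bits from $k$ parameters.

## 2. Preliminaries

We assume familiarity with Markov chains and MDPs [2]. Constants hidden in $O_k$ may depend on $k$. All other hidden constants are absolute. All algorithms are deterministic, and running times count bit operations.

### 2.1 Convexity and real algebra

Let $I=[-1,1]^k$. The polar of $K\subseteq\mathbb R^k$ is $K^\circ=\{p:\langle p,v\rangle\le1\text{ for all }v\in K\}$. We use four classical facts.

- **(F1)** If a convex body $C$ satisfies $C=-C$, then $\operatorname{vol}C\cdot\operatorname{vol}C^\circ\ge4^k/(k!)^2$ (Mahler; see [26]).
- **(F2)** Every convex body $C$ satisfies $\operatorname{vol}(C-C)\le4^k\operatorname{vol}C$ (Rogers and Shephard; see [26]).
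- **(F3)** A convex function given by an approximate evaluation oracle can be minimised over a rational box, to within $2^{-L}$, in oracle-polynomial time. Given a symmetric convex body $C$ by a weak membership oracle and inner and outer radii, one can find in oracle-polynomial time an ellipsoid $\mathcal E$ centred at $0$ with $\mathcal E\subseteq C\subseteq(k+1)\sqrt k\,\mathcal E$ [15, Ch. 4].
- **(F4)** Feasibility of $O(k)$ polynomial inequalities of degree $n$ in $k$ real variables is decidable in time $(2kn)^{O(k)}$ times a polynomial in the coefficient length [25].

### 2.2 Hardness assumptions

SETH states that for every $\eta>0$ there is a $q$ such that $q$-SAT on $v$ variables cannot be solved in time $O(2^{(1-\eta)v})$ [17]. Write $|\psi|\ge v$ for the number of literal occurrences in a CNF formula $\psi$.

**Definition 1.** Let $\gamma>1$. A problem is *$\gamma$-hard* if satisfiability of CNF formulas $\psi$ with $v$ variables reduces to it by a many-one reduction running in time $2^{v/\gamma}|\psi|^{O(1)}$.

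An $O(N^{\gamma-\eta})$ algorithm for a $\gamma$-hard problem, with $\eta>0$, refutes SETH. Indeed, it solves SAT in time $2^{v\max(1,\gamma-\eta)/\gamma}\operatorname{poly}(|\psi|)$. Statements about $\gamma$-hardness below concern each fixed $k$ for which $\gamma>1$.

## 3. Parametric Markov models

### 3.1 Fundamentals

We work with the *simple* models of [19].

**Definition 2.** A *simple pMDP* with parameters $x_1,\dots,x_k$ is a finite MDP, with an initial state and a set of target states, in which every action is of one of two kinds. It either has a fixed rational distribution, or it *tosses a coin* $x_i$. A toss leads to one state with probability $x_i$ (heads) and to another with probability $1-x_i$ (tails). A *simple pMC* has one action per state.

Suppose a model has multi-affine transition probabilities that are well defined on $[0,1]^k$. It can be made simple at the cost of a factor $O_k(1)$ in size: toss all $k$ coins, then move according to the distribution at the resulting vertex of the cube. All models below are simple.

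For a deterministic memoryless strategy $\sigma$, let $\mathsf{sol}^\sigma(x)$ be the probability of reaching the target under the valuation $x$. Such strategies suffice for maximal and minimal reachability. The *solution functions* are
$$\mathsf{sol}^\exists=\max_\sigma\mathsf{sol}^\sigma,\qquad\mathsf{sol}^\forall=\min_\sigma\mathsf{sol}^\sigma .$$
At a rational valuation, both can be computed in polynomial time [2]. For pMCs we write $\mathsf{sol}$.

### 3.2 Problem statement

We consider three kinds of *regions*:

- the well-defined valuations $\mathrm{wd}=[0,1]^k$;
- the graph-preserving valuations $\mathrm{gp}=(0,1)^k$;
- *boxes* $\prod_i[a_i,b_i]\subset(0,1)^k$ with rational endpoints.

The *span* of a box is the least integer $S\ge1$ such that all odds $x_i/(1-x_i)$ in the box lie in $[2^{-S},2^S]$. The *standard box* $[1/3,2/3]^k$ has span $1$. The *size* $N$ is the length of the encoding of the model and the region, with transitions given as a list and numbers in binary. Thus $S\le N$.

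The *value* of an instance is the supremum of its solution function over the region. *Approximate synthesis* asks, given $\varepsilon=2^{-L}$ with $L\ge1$, for the value to within $\varepsilon$ and for an $\varepsilon$-optimal valuation. The *gap problem* only asks to distinguish value at least $3/4$ from value at most $1/4$.

### 3.3 Solution functions in log-odds

We identify $x\in(0,1)^k$ with its *log-odds* $s\in\mathbb R^k$, where $s_i=\ln(x_i/(1-x_i))$. Algorithms may output valuations in this form. For pMCs we assume that the initial state is not a target but has a path to one, since otherwise $\mathsf{sol}$ is constant.

The next lemma collects known facts. The evaluation method is due to Grassmann, Taksar and Heyman [14]. Its use with floating-point numbers follows Frederiksen and Miltersen [12].

**Lemma 1.** *Consider a pMC of size $N$ with at most $d$ coin-tossing states, $1\le d\le N$. Then $\mathsf{sol}=P/Q$ on $\mathbb R^k$, where*
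$$P(s)=\sum_\nu p_\nu e^{\langle\nu,s\rangle},\qquad Q(s)=\sum_\nu q_\nu e^{\langle\nu,s\rangle}.$$
*The sums range over $\nu\in\mathbb N^k$ with $\|\nu\|_1\le d$. The coefficients are integers with $0\le p_\nu\le q_\nu$ and $\sum_\nu q_\nu\le2^N$. The functions $\ln P$ and $\ln Q$ are convex, and their gradients have $\ell_1$-norm at most $d$. At a rational point $s$, they can be computed to within $2^{-L}$ in time polynomial in $N$, $L$ and the bit length of $s$.*

*Proof.* Give each toss of $x_i$ the edge weights $e^{s_i}$ and $1$. Multiply each fixed distribution by the product of its denominators. Merge the targets into an absorbing state $\top$, and the states that cannot reach them into an absorbing state $\bot$.

A *forest* chooses one outgoing edge at every other state without creating a cycle. Its weight is the product of its edge weights. Let $Q$ be the total weight of all forests, and $P$ that of the forests in which the initial state leads to $\top$. The forest formula for absorption probabilities [13, Ch. 6, §3] gives $\mathsf{sol}=P/Q$. Moreover, $Q(0)$ is at most the product of the total outgoing weights at $s=0$, which is at most $2^N$.

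The logarithm of a positive sum of exponentials is convex, and its gradient is an average of the vectors $\nu$.

By the matrix-tree theorem, $Q$ is the determinant of the weighted Laplacian restricted to the non-absorbing states. Eliminate these states one at a time, discarding self-loops. Eliminating $u$ has pivot $\pi_u=\sum_{j\ne u}w(u,j)$ and adds $w(i,u)w(u,j)/\pi_u$ to the weight $w(i,j)$. Then $Q=\prod_u\pi_u$. If the initial state $\iota$ comes last, then $P=Q\cdot w(\iota,\top)/\pi_\iota$.

This takes $O(N^3)$ additions, multiplications and divisions of positive numbers, which we perform in floating point. Each operation at most doubles the largest error in the logarithms and adds one rounding error. It lengthens the exponents by $O(1)$ bits. So mantissas of $L+O(N^3)$ bits suffice. ∎

In particular, $\ln\mathsf{sol}$ is $2d$-Lipschitz in $s$ for the maximum norm. Since probabilities are at most $1$, the functions $\mathsf{sol}^\exists$ and $\mathsf{sol}^\forall$ of every pMDP are $2N$-Lipschitz.

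Our lower bounds use the following gadgets. A *word* is a sequence of required outcomes of parametric or fixed coins. Its *weight* is the product of their probabilities. *Trying* a word takes one state per letter and fails at the first wrong outcome. A *race* between two words selects one by a fair coin, tries it, and restarts on failure. If the weights are $\alpha$ and $\beta$, not both zero, then the first word wins with probability $\alpha/(\alpha+\beta)$.

**Example 1.** Race $t$ heads of $x$ against $t$ tails of $x$. The heads win with probability $1/(1+e^{-ts})$. This rises from $1/4$ to $3/4$ on an interval of length $O(1/t)$, so the Lipschitz bound is tight up to a constant. However, the function is steep in one place only. The next section shows that no pMC can bend sharply everywhere.

## 4. Approximate Synthesis for pMCs

We first prove the upper bounds in the top row of Table 1, and then the lower bounds.

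### 4.1 Upper bounds for boxes

A *cell* is a set $c+AI$ with $c\in\mathbb Q^k$ and $A$ an invertible rational matrix.

**Theorem 1.** *Consider a pMC of size $N$ with at most $d$ coin-tossing states, and let $1\le d,S\le N$. There are $O_k((dS)^{k/2})$ cells covering $[-S,S]^k$ with the following property. For every $L\ge1$ and every cell $c+AI$, there is a polynomial $\pi$ of degree at most $L+2$ in each variable such that*
$$|\ln\mathsf{sol}(c+Az)-\pi(z)|\le2^{-L}\qquad\text{for all }z\in I.$$
*The cells and polynomials can be computed in time $O_k\big((dS)^{k/2}L^{O(k)}N^{O(1)}\big)$.*

The cells are chosen so that $\ln P$ and $\ln Q$ are nearly affine on each of them. Define the convex function
$$\varphi(s)=\ln P(s)+\ln Q(s)+\|s\|_2^2/S^2,$$
and let
$$B_s(v)=\varphi(s+v)-\varphi(s)-\langle\nabla\varphi(s),v\rangle\ \ge0,$$
$$M(s)=\{v:\varphi(s+v)+\varphi(s-v)-2\varphi(s)\le1\}=\{v:B_s(v)+B_s(-v)\le1\}.$$
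The set $M(s)$ is a symmetric convex body, the analogue of a Macbeath region. By Lemma 1, it contains the Euclidean ball of radius $1/(8d)$. Because of the quadratic term, it lies in the ball of radius $S$.

The body $M(s)$ changes slowly with $s$.

**Lemma 2.** *If $u\in\frac1{16}M(s)$, then $\frac14M(s)\subseteq M(s+u)\subseteq4M(s)$.*

*Proof.* Let $u,v\in\frac14M(s)$. Then $u\pm v\in\frac12M(s)$, so $B_s(u\pm v)\le\frac12$ by convexity. The second difference of $\varphi$ at $s+u$ in direction $v$ equals
$$B_s(u+v)+B_s(u-v)-2B_s(u)\le1 .$$
Hence $\frac14M(s)\subseteq M(s+u)$. If $u\in\frac1{16}M(s)$, this gives $-u\in\frac14M(s+u)$. The same argument at $s+u$ then yields $\frac14M(s+u)\subseteq M(s)$. ∎

An individual body may have volume of order $d^{-k}$. The next lemma shows that this is rare.

**Lemma 3.** *Let $\Omega=[-3S,3S]^k$. Then*
$$\int_\Omega\frac{ds}{\operatorname{vol}M(s)}=O_k\big((dS)^{k/2}\big).$$

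*Proof.* Let $\Gamma$ be the closed set of pairs $(s,g)\in\Omega\times[-16d,16d]^k$ such that
$$\varphi(t)\ge\varphi(s)+\langle g,t-s\rangle-1\qquad\text{for all }t\in\mathbb R^k.\tag{1}$$
We estimate its volume in two ways.

Fix $s\in\Omega$, and let $K=\{v:B_s(v)\le1\}$. This is a convex body containing $M(s)$. Let $p\in K^\circ$. If $v\notin K$, then $v/B_s(v)\in K$ by convexity. Hence $\langle p,v\rangle\le1+B_s(v)$ for all $v$, which means that $g=\nabla\varphi(s)+p$ satisfies (1). Also $\|p\|_2\le8d$ and $\|\nabla\varphi(s)\|_\infty\le2d+6$. So the fibre of $\Gamma$ over $s$ contains a translate of $K^\circ$.

Put $C=K\cap-K$. Then $C\subseteq2M(s)$ and
$$C^\circ=\operatorname{conv}(K^\circ\cup-K^\circ)\subseteq K^\circ-K^\circ .$$
Facts (F1) and (F2) give $1/\operatorname{vol}M(s)\le2^k(k!)^2\operatorname{vol}K^\circ$. The integral is therefore at most $2^k(k!)^2\operatorname{vol}\Gamma$.

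Now let $\mu=d/S$, and apply the volume-preserving map $(s,g)\mapsto(s,w)$ with $w=g+\mu s$. On $\Gamma$ we have $\|w\|_\infty\le19d$. Suppose that $(s,g),(s',g')\in\Gamma$ have the same $w$. Adding (1) for $(s,g)$ at $t=s'$ to (1) for $(s',g')$ at $t=s$ gives
$$2\ge\langle g-g',s'-s\rangle=\mu\|s'-s\|_2^2 .$$
Thus the fibre over each $w$ lies in a cube of side $\sqrt{2/\mu}$. It follows that
$$\operatorname{vol}\Gamma\le(38d)^k(2S/d)^{k/2}=O_k\big((dS)^{k/2}\big).\qquad∎$$

We now turn the volume bound into a cover. Comparing all pairs of cells would square the running time. To avoid this, we draw the cells from a discrete family, in which duplicates can be found by lookup. Fix $\rho=2^{k+4}$.

**Lemma 4.** *In time $O_k((dS)^{k/2}N^{O(1)})$ one can compute $O_k((dS)^{k/2})$ cells $c+AI$ that cover $[-S,S]^k$ and satisfy $\rho AI\subseteq M(c)$.*

*Proof.* Call a cell *standard* if $c\in A\mathbb Z^k$ and $A=DU$, where $D$ is diagonal with integer powers of $2$ on the diagonal, and $U$ is an upper unitriangular integer matrix.

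*The cell of a point.* For rational $s$ we compute a standard cell $Z(s)=c+AI$ such that
$$s\in c+\tfrac12AI,\qquad4\rho AI\subseteq M(s)\subseteq\kappa AI,\tag{2}$$
where the integer $\kappa$ depends only on $k$.

Approximate evaluation of $\varphi$ gives a weak membership oracle for $M(s)$. So (F3) yields an ellipsoid $\{v:v^{\mathsf T}\Sigma^{-1}v\le1\}$ within a factor $O_k(1)$ of $M(s)$. Write $\Sigma=V\Delta V^{\mathsf T}$ with $V$ upper unitriangular and $\Delta$ diagonal. Round the diagonal of $\sqrt\Delta$ to powers of $2$, obtaining $D$. Then $VDI$ is within a factor $O_k(1)$ of $M(s)$.

The matrix $D^{-1}VD$ is upper unitriangular. Integer row operations write it as $UW$, where both factors are upper unitriangular, $U$ is integral, and the entries of $W$ lie in $[-1,1]$. Both $W$ and $W^{-1}$ have entries $O_k(1)$, and $VD=DUW$. So $DUI$ is also within a factor $O_k(1)$ of $M(s)$.

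Let $A$ be $DU$ times a sufficiently small power of $2$ that depends only on $k$. Obtain $A^{-1}c$ by rounding $A^{-1}s$ to a nearest integer vector. This gives (2).

Every point $t$ of this cell satisfies $t-s\in\frac32AI\subseteq\frac1{16}M(s)$. By Lemma 2,
$$\rho AI\subseteq M(t)\subseteq4\kappa AI\qquad\text{for all }t\in c+AI.\tag{3}$$

*The search.* Start with $Z(0)$. For every new cell $c+AI$, consider the points
$$s\in\Big(c+A\big(I\cap\tfrac1{4\kappa}\mathbb Z^k\big)\Big)\cap[-2S,2S]^k .$$
Add each $Z(s)$ unless its pair $(c,A)$ has been seen before. All these cells lie in $\Omega$.

By (2) and the bounds on the radii of $M(s)$, the entries of $A$ and $c$ are $O(S)$, and those of $A^{-1}$ are $O_k(d)$. A standard cell with these bounds has a description of $O_k(\log N)$ bits. With the pairs stored in a search tree, each cell costs time $O_k(N^{O(1)})$.

*The number of cells.* We claim that every point $t$ lies in $O_k(1)$ of the cells. Let $A$ and $A'$ be the matrices of two cells containing $t$. By (3), both $A^{-1}A'$ and its inverse have entries $O_k(1)$. The diagonal of $A^{-1}A'$ is that of $D^{-1}D'$, so only $O_k(1)$ diagonal parts occur. If $D=D'$, then $A^{-1}A'=U^{-1}U'$ is a bounded integer matrix, so only $O_k(1)$ matrices occur. Each matrix admits at most $3^k$ centres. This proves the claim.

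By (3), the integral of $1/\operatorname{vol}M(t)$ over each cell is at least $(4\kappa)^{-k}$. Lemma 3 now bounds the number of cells by $O_k((dS)^{k/2})$. In particular, the search terminates.

*Coverage.* Let $Y$ be the set of points of $[-S,S]^k$ that lie in the *core* $c+\frac34AI$ of some cell found. The set $Y$ is closed and contains $0$.

Let $t\in[-S,S]^k$ lie anywhere in a cell $c+AI$ that was found. This cell has a grid point $s$ with $t-s\in\frac1{4\kappa}AI$, and $s$ lies in $[-2S,2S]^k$. So $Z(s)=c'+A'I$ was found as well. By (3) and (2), $AI\subseteq M(s)\subseteq\kappa A'I$. Hence $t-s\in\frac14A'I$, and $t$ lies in the core of $Z(s)$.

Every core lies in the interior of its cell, so $Y$ is also open in $[-S,S]^k$. The cube is connected, and therefore $Y$ is the whole cube. ∎

*Proof of Theorem 1.* Take the cells of Lemma 4, and fix one cell $c+AI$. For $F\in\{P,Q\}$ define the entire function
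$$f_F(z)=\frac{F(c+Az)}{F(c)}\exp\big(-\langle\nabla\ln F(c),Az\rangle\big),\qquad z\in\mathbb C^k .$$
We have $f_F(0)=1$. All three summands of $\varphi$ are convex, so $\ln f_F(z)\le B_c(Az)\le1$ for real $z\in\rho I$.

The function $f_F$ is a positive combination of exponentials of real linear forms. Hence
$$|f_F(z)|\le f_F(\operatorname{Re}z)\le e$$
on the complex polydisc of radius $\rho$. Put $r=\rho/8=2^{k+1}$. The Schwarz lemma, applied on complex lines through $0$, gives $|f_F-1|\le(e+1)/8<1/2$ on the polydisc of radius $r$. There, $\ln f_F$ is holomorphic and bounded by $1$ in absolute value.

The function $h(z)=\ln\mathsf{sol}(c+Az)$ is an affine function plus $\ln f_P-\ln f_Q$. By Cauchy's estimate on lines, its homogeneous part of degree $j\ge2$ is bounded by $2r^{-j}$ on $I$. Let $n=L+2$. The Taylor polynomial of degree $n$ then approximates $h$ on $I$ to within $2r^{-n}/(r-1)\le r^{-n}$.

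Evaluate $h$ to within $r^{-n}$ on the equispaced grid of $(n+1)^k$ points in $I$, using Lemma 1. Let $\pi$ be the interpolant of degree at most $n$ in each variable. In one variable, the $j$-th Lagrange basis polynomial is bounded by $\binom nj$ on the interval. So interpolation has operator norm at most $2^{kn}$ for the maximum norm. It also reproduces the Taylor polynomial. Therefore
$$\sup_I|h-\pi|\le r^{-n}+2^{kn}\cdot2r^{-n}\le3\cdot2^{-n}\le2^{-L}.$$
The work per cell is $O_k(L^{O(k)}N^{O(1)})$. ∎

**Theorem 2.** *Approximate synthesis for pMCs on boxes of span $S$ can be solved, even with relative error $2^{-L}$, in time $O_k\big((NS)^{k/2}L^{O(k)}N^{O(1)}\big)$.*

*Proof.* Let $\delta=2^{-L-6}$. In log-odds, the region is a box inside $[-S\ln2,S\ln2]^k$. Replace its endpoints by rationals within $\delta/N$, preserving their order. Apply Theorem 1 with error $\delta$.

Maximise each polynomial, to within $\delta$, on the intersection of its cell with the rational box. This is done by bisection and (F4). For the best cell, bisect the coordinates to locate a point that attains the computed bound, up to distance $\delta/N$ in log-odds. Round it to a rational valuation in the original box, moving it by at most $2\delta/N$.

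Since $\ln\mathsf{sol}$ is $2N$-Lipschitz, the errors in the logarithm add up to less than $32\delta=2^{-L-1}$. ∎

The same proof computes the minimum over the box. So it also decides whether *all* valuations in a box meet a threshold, unless the minimum is within relative distance $2^{-L}$ of that threshold.

### 4.2 Upper bounds for all valuations

On $\mathrm{gp}$ the log-odds are unbounded, and the supremum need not be attained. We first bound the range that matters. The lemma is stated for pMDPs because we need it again in Section 5.

**Lemma 5.** *Consider a pMDP of size $N$. Let $\theta=N+L+1$ and $\Lambda=k!\,N^{k-1}\theta$. For every $s\in\mathbb R^k$ there is an $s'\in[-\Lambda,\Lambda]^k$ such that $|\mathsf{sol}^\sigma(s)-\mathsf{sol}^\sigma(s')|\le2^{-L}$ for all $\sigma$.*

*Proof.* For each $\nu\in\{-N,\dots,N\}^k$, impose
$$\langle\nu,s'\rangle=\langle\nu,s\rangle\ \text{ if }|\langle\nu,s\rangle|\le\theta,\qquad\langle\nu,s'\rangle\le-\theta\ \text{ if }\langle\nu,s\rangle<-\theta .$$
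This polyhedron contains $s$. It contains no line, because every coordinate is constrained. Let $s'$ be a vertex. It solves a nonsingular $k\times k$ system whose entries are integers bounded by $N$ and whose right-hand sides are bounded by $\theta$. Cramer's rule gives $\|s'\|_\infty\le\Lambda$.

Fix $\sigma$ with $\mathsf{sol}^\sigma$ nonconstant, and write $\mathsf{sol}^\sigma=P/Q$ as in Lemma 1. Let $\nu^*$ maximise $\langle\nu,s\rangle$ subject to $q_\nu>0$. Divide $P$ and $Q$ by $e^{\langle\nu^*,\cdot\rangle}$.

Each remaining exponential either has the same value at $s$ and $s'$, or is at most $e^{-\theta}$ at both. So the numerator and the denominator each change by at most $2^Ne^{-\theta}$. At both points the denominator is at least $1$ and at least the numerator. The ratio thus changes by at most $2^{N+1}e^{-\theta}\le2^{-L}$. ∎

A grid on this range has about $N^{k^2}$ points. For pMCs we do better by enumerating slopes of $\ln P$ instead.

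**Theorem 3.** *Approximate synthesis for pMCs on $\mathrm{gp}$ or $\mathrm{wd}$ can be solved in time $O_k(N^{k+O(1)}\varepsilon^{-k}L^{O(k)})$.*

*Proof.* The region $\mathrm{wd}$ splits into $3^k$ parts, according to whether each parameter is $0$, $1$ or in between. It therefore suffices to treat $\mathrm{gp}$. By Lemma 5, we may restrict $s$ to $[-\Lambda,\Lambda]^k$ at a loss of $\varepsilon$.

Choose an integer $t=O_k((L+\log N)/\varepsilon)$ with $k\ln(tN+1)\le\varepsilon t$. For each $\nu\in\{0,\dots,tN\}^k$, use (F3) to find a point $s_\nu\in[-\Lambda,\Lambda]^k$ that minimises the convex function $\ln Q(s)-\langle\nu,s\rangle/t$ to within $\varepsilon$. Each call takes time polynomial in $N$, $k$ and $L$. Evaluate $\mathsf{sol}$ to within $\varepsilon$ at all these points, and return the best.

To prove correctness, let $s^*$ maximise $\mathsf{sol}$ on $[-\Lambda,\Lambda]^k$. Expand $P^t=\sum_\nu a_\nu e^{\langle\nu,s\rangle}$, a sum of at most $(tN+1)^k$ nonnegative terms. Let $\nu$ index the largest term at $s^*$, and put $\ell(s)=(\ln a_\nu+\langle\nu,s\rangle)/t$. Then $\ell\le\ln P$ everywhere, and $\ell(s^*)\ge\ln P(s^*)-\varepsilon$. Hence
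$$\ln\mathsf{sol}(s_\nu)\ge\ell(s_\nu)-\ln Q(s_\nu)\ge\ell(s^*)-\ln Q(s^*)-\varepsilon\ge\ln\mathsf{sol}(s^*)-2\varepsilon .$$
Dividing $\varepsilon$ by a constant completes the proof. ∎

### 4.3 Lower bounds

**Theorem 4.** *The gap problem for pMCs with $k$ parameters is*

1. *$(k/2)$-hard on the standard box, and*
2. *$(k-2\sqrt k)$-hard on $\mathrm{gp}$ and on $\mathrm{wd}$.*

*Proof.* Let $\psi$ be a CNF formula. Split its variables into blocks of size $b$, adding unused variables if necessary. Number the assignments to a block $1,\dots,m$, where $m=2^b$. The parameter $x_i$ will encode an assignment to block $i$. Put
$$r=\lceil\log_2(4|\psi|)\rceil,\qquad\tau=\frac1{4r|\psi|m}.$$

*The chain.* A *reader* for block $i$ runs races between words $\alpha_j$ and $\beta_j$ for $j=1,\dots,m-1$. It outputs the first $j$ for which $\alpha_j$ wins, or $m$ if there is none. The words are specified below by their weights.

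The chain tests the clauses in order, and within a clause it tries the literals in order. A literal *passes* if $r$ fresh copies of the reader for its block all output assignments that satisfy it. When a literal passes, the chain proceeds to the next clause. If no literal of a clause passes, it enters a sink. After the last clause it enters the target. There are $r|\psi|$ readers, and each is entered at most once.

*Soundness.* Let $\psi$ be unsatisfiable, and fix any valuation in $[0,1]^k$. Declare a variable true if the reader for its block outputs an assignment making it true with probability greater than $1/2$. This assignment falsifies some clause. A single reading satisfies any given literal of that clause with probability at most $1/2$. So the chain passes the clause with probability at most $|\psi|2^{-r}\le1/4$. This argument does not depend on the choice of words.

*Completeness.* We choose the words so that, when $x_i$ encodes assignment $J$,
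$$\alpha_j/\beta_j\ge1/\tau\ \text{ for }j\ge J,\qquad\alpha_j/\beta_j\le\tau\ \text{ for }j<J.\tag{4}$$
Each race then has the unintended winner with probability at most $\tau$. There are fewer than $r|\psi|m$ races. If the valuation encodes a satisfying assignment, the target is therefore reached with probability at least $3/4$.

*Words for the standard box.* Use $k$ blocks, with $b=\lceil v/k\rceil$. Encode $J$ by $x_i=\frac13+\frac J{3m}$. Let
$$p_j=\tfrac13+\tfrac{j+1/2}{3m},\qquad t=2m\lceil\log_2(1/\tau)\rceil,$$
$$\alpha_j=\big(p_j(1-x_i)\big)^t,\qquad\beta_j=\big((1-p_j)x_i\big)^t .$$
We have $|p_j-x_i|\ge1/(6m)$, and the log-odds map has slope at least $4$. Hence $|\ln(\alpha_j/\beta_j)|\ge2t/(3m)\ge\ln(1/\tau)$. The sign is positive exactly for $j\ge J$, which gives (4). The chain is built in time $m^2|\psi|^{O(1)}=2^{2v/k}|\psi|^{O(1)}$.

*Words for all valuations.* Reserve $c=\lceil\sqrt k\rceil-1$ parameters $y_0,\dots,y_{c-1}$. Use $k-c$ blocks, with $b=\lceil v/(k-c)\rceil$. Let $B=\lceil(2m)^{1/c}\rceil$, and write $2j+1=\sum_{l<c}h_{j,l}B^l$ in base $B$. Take
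$$\alpha_j=x_i,\qquad\beta_j=\prod_{l<c}y_l^{h_{j,l}} .$$
Set $y_l=\tau^{B^l}$, and encode $J$ by $x_i=\tau^{2J}$. Then $\alpha_j/\beta_j=\tau^{2J-2j-1}$, which gives (4).

The words have length at most $cB$, so the chain is built in time $O_k(m^{1+1/c}|\psi|^{O(1)})$. The problem is thus $\gamma$-hard for
$$\gamma=\frac{k-c}{1+1/c}=k-c-\frac{k-c}{c+1}\ge k-2\sqrt k.\qquad∎$$

The first construction also shows, without any hardness assumption, that Theorem 1 is tight.

**Proposition 1.** *For each $k$ there are pMCs of arbitrarily large size $N$ with the following property. Every cover of the standard box by cells on which polynomials of degree $O_k(1)$ approximate $\ln\mathsf{sol}$ to within $1/4$ has at least $N^{k/2}/(\log N)^{O(k)}$ cells.*

*Proof.* Apply the construction for the standard box to the conjunction of the clauses $y\vee\neg y$, one for each variable $y$. The size is $m^2(\log m)^{O(1)}$. At each of the $m^k$ encoding valuations, $\mathsf{sol}\ge3/4$.

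Along any path in $\mathbb R^k$ between two of these valuations, the probability that some variable is read as true passes through $1/2$. At that point $\mathsf{sol}\le1/4$, by the soundness argument. So distinct encoding valuations in one cell lie in distinct connected components of $\{z\in I:\pi(z)\ge-\ln2\}$, where $\pi$ is the polynomial of the cell. A semialgebraic set of bounded degree and description has $O_k(1)$ components. ∎

Finally, the saving in Theorem 2 is not available for the exact problem $\mathrm{REACH}^{\ge}$ of [19].

**Theorem 5.** *Deciding whether some valuation satisfies $\mathsf{sol}\ge1/2$ is $k$-hard for acyclic pMCs with $k$ parameters. This holds on the standard box, on $\mathrm{gp}$ and on $\mathrm{wd}$.*

*Proof.* Use $k$ blocks as above, and let $\xi_J=\frac13+\frac J{3m}$. To a literal in block $i$, associate the polynomial $\prod_J(x_i-\xi_J)^2$, where $J$ ranges over the assignments that satisfy the literal. To a clause, associate the product over its literals. Let $f\ge0$ be the average over all clauses.

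Then $f(x)=0$ exactly when every clause has a literal whose parameter encodes an assignment satisfying it. So $f$ has a zero in the region if and only if $\psi$ is satisfiable.

A random sign with mean $x_i-\xi$ can be drawn with $O(1)$ states. With probability $1/2$, toss $x_i$ and return $+1$ on heads. Otherwise, return $+1$ with probability $1-\xi$.

The chain picks a clause uniformly, draws one independent sign for each linear factor of its polynomial, and remembers only their product. It enters the target if the product is $-1$. Thus $\mathsf{sol}=(1-f)/2$. The construction takes time $2^{v/k}|\psi|^{O(1)}$. ∎

## 5. Approximate Synthesis for pMDPs

We turn to the bottom row of Table 1. Every statement in this section holds for both $\mathsf{sol}^\exists$ and $\mathsf{sol}^\forall$.

### 5.1 Upper bounds

**Theorem 6.** *Approximate synthesis for pMDPs can be solved*

1. *on boxes of span $S$ in time $O_k\big((NS/\varepsilon)^k(NL)^{O(1)}\big)$, and*
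2. *on $\mathrm{gp}$ or $\mathrm{wd}$ in time $O_k\big(N^{k^2+O(k)}\varepsilon^{-k}L^{O(k)}\big)$.*

*Proof.* The solution function is $2N$-Lipschitz in log-odds. For a box, take a grid of rational valuations with mesh at most $\varepsilon/(4N)$ in log-odds, and solve the MDP at each grid point.

For $\mathrm{gp}$, do the same on $[-\Lambda,\Lambda]^k$, with $\Lambda=O_k(N^kL)$ from Lemma 5 for error $\varepsilon/2$. There are $O_k((N\Lambda/\varepsilon)^k)$ grid points. Their coordinates have $O(\Lambda)$ bits, so each MDP is solved in time $O_k(N^{O(k)}L^{O(1)})$. For $\mathrm{wd}$, treat the $3^k$ parts separately, as in Theorem 3. ∎

### 5.2 Lower bounds

Grid search turns out to be essentially optimal on boxes, and optimal up to a constant factor in the exponent in general.

**Theorem 7.** *The gap problem for pMDPs with $k$ parameters is*

1. *$k$-hard on the standard box, and*
2. *$k(k+1)/2$-hard on $\mathrm{gp}$ and on $\mathrm{wd}$.*

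The proof lets a pMDP compute with orders of magnitude. Write $z_i=\log_2(x_i/(1-x_i))$.

**Definition 3.** A *program* of length $n$ and height $H$ is a sequence of functions $g_0=0,g_1,\dots,g_n$ of $z$. Each $g_t$ with $t\ge1$ is the minimum or the maximum of $g_a+\ell$ and $g_{a'}+\ell'$. Here $a,a'<t$, and $\ell,\ell'$ are affine forms in $z$ whose coefficients are integers of absolute value less than $H$.

By doubling the length, we can compute $-g_t$ alongside each $g_t$. Programs may therefore use negation and absolute values.

**Lemma 6.** *Given a program of length $n\ge1$ and height $H$, put*
$$W=2^{-H}\prod_i\big(x_i(1-x_i)\big)^H .$$
*One can build an acyclic pMDP with $O(kn^2H)$ states and transitions, and exits "success" and "failure", whose minimal success probability $p$ satisfies*
$$2^{g_n-n}\,W^n\le p\le2^{g_n}\,W^n\qquad\text{on }(0,1)^k .$$
*If $W=0$, then no strategy succeeds with positive probability.*

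*Proof.* Represent $\ell=h_0+\sum_ih_iz_i$ by the word consisting of $H-h_0$ heads of a fair coin and, for each $i$, $H+h_i$ heads and $H-h_i$ tails of $x_i$. Its weight is $2^\ell W$. All these counts are positive, so the weight is $0$ when $W=0$.

Introduce states $0,\dots,n$, where $n$ is initial and $0$ means success. State $t$ has two branches. The branch for $g_a+\ell$ tries the word for $\ell$, followed by $t-a-1$ copies of the word for the zero form, and then moves to state $a$. The other branch is analogous. For a minimum, the strategy chooses the branch. For a maximum, a fair coin does.

The average of two nonnegative numbers lies between their maximum and half of it. By induction, the minimal success probability from state $t$ lies between $2^{g_t-t}W^t$ and $2^{g_t}W^t$. ∎

The next lemma extracts many signs from one real number by folding.

**Lemma 7.** *Let $K>0$, and let $\ell_1,\dots,\ell_h$ be reals with*
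$$\ell_j\ge2K+\sum_{i>j}\ell_i\qquad\text{for all }j.\tag{5}$$
*For all signs $\delta_1,\dots,\delta_h\in\{\pm1\}$, there is an $r_0$ with $0\le r_0\le K+\sum_j\ell_j$ such that the sequence $r_j=|r_{j-1}|-\ell_j$ satisfies $\delta_jr_j\ge K$ for $1\le j\le h$.*

*Proof.* Let $\delta_0=1$ and $r_h=\delta_hK$. Going backwards, put $r_{j-1}=\delta_{j-1}(\ell_j+r_j)$. If $|r_j|\le K+\sum_{i>j}\ell_i$, then (5) gives
$$K\le\ell_j+r_j\le K+\sum_{i\ge j}\ell_i .$$
The claim follows by downward induction. ∎

*Proof of Theorem 7.* Let $\psi$ be a CNF formula, with its variables split into $k$ blocks. For a block of $h$ variables we will choose affine forms $r_0,\ell_1,\dots,\ell_h$. Its $j$-th variable is represented by the function $r_j=|r_{j-1}|-\ell_j$, and the negation of that variable by $-r_j$. Let $g$ be the minimum over all clauses of the maximum of the functions representing their literals.

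If $g(z)>0$, then the signs of the $r_j$ give a satisfying assignment. So $g\le0$ everywhere when $\psi$ is unsatisfiable.

Both $g$ and $-g$, shifted by an integer, have programs of some length $n=O_k(|\psi|)$ that does not depend on the coefficients of the forms. Put $K=n+4$. We will choose the forms so that $g\ge K$ somewhere in the region when $\psi$ is satisfiable.

*From programs to the gap problem.* Race the pMDP of Lemma 6 against $n$ copies of the word for the zero form, which have total weight $W^n$. A memoryless strategy with success probability $p_\sigma$ makes the pMDP win with probability $p_\sigma/(p_\sigma+W^n)$.

- For universal nondeterminism, take $g_n=g-2$, and let the target be that the pMDP wins. Then $\mathsf{sol}^\forall=p/(p+W^n)$.
- For existential nondeterminism, take $g_n=n+2-g$, and let the target be that the word wins. Then $\mathsf{sol}^\exists=W^n/(p+W^n)$.

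By Lemma 6, $g_n\ge n+2$ implies $p\ge4W^n$, and $g_n\le-2$ implies $p\le W^n/4$. In both cases, the solution function is therefore at least $4/5$ where $g\ge K$, and at most $1/5$ where $g\le0$. On the boundary of $[0,1]^k$, neither side ever wins, and the solution function is $0$.

It remains to choose the forms. In both constructions below the height is $H=K2^{b+1}+1$, so the pMDP is built in time $O_k(2^b|\psi|^{O(1)})$.

*Forms for the standard box.* Each block has $b=\lceil v/k\rceil$ variables. For block $i$, take
$$r_0=K2^{b+1}z_i,\qquad\ell_j=K2^{b+1-j}\quad(1\le j\le b).$$
Condition (5) holds with equality. By Lemma 7, every sign pattern is realised with margin $K$ by some $z_i\in[0,1]$, that is, by some $x_i\in[1/2,2/3]$. This proves the first claim.

*Forms for all valuations.* Here the earlier parameters serve as units for measuring the later ones. Block $i$ has $ib$ variables, where $b=\lceil2v/(k(k+1))\rceil$. Let $z_0$ denote the constant $2K$. For block $i$, take
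$$r_0=z_i-2^bz_{i-1}.$$
Let $\ell_1,\dots,\ell_{ib}$ be the forms $2^az_l$ with $0\le l<i$ and $0\le a<b$, in decreasing lexicographic order of $(l,a)$.

Given a satisfying assignment, we choose $z_1,\dots,z_k$ in this order, maintaining
$$z_l\ge2K+(2^b-1)\sum_{l'<l}z_{l'}.\tag{6}$$
This holds for $l=0$. Suppose it holds for all $l<i$. Then for $l<i$,
$$2^az_l=z_l+\sum_{a'<a}2^{a'}z_l\ \ge\ 2K+\sum_{l'<l}\sum_{a'<b}2^{a'}z_{l'}+\sum_{a'<a}2^{a'}z_l .$$
This is (5) for block $i$. Lemma 7 provides a value $r_0\ge0$ that realises the required signs with margin $K$. Set $z_i=2^bz_{i-1}+r_0$. Then $z_i\ge z_{i-1}+(2^b-1)z_{i-1}$, so (6) holds for $l=i$. Earlier blocks do not involve $z_i$ and are unaffected.

The resulting valuation lies in $\mathrm{gp}$ and satisfies $g\ge K$. Since $2^b\le2\cdot2^{2v/(k(k+1))}$, the second claim follows. ∎

The reductions also apply under the weaker exponential time hypothesis, which states that for some $\eta>0$, 3-SAT has no $O(2^{\eta v})$ algorithm [17].

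**Corollary 1.** *Assume the exponential time hypothesis, and let $f$ be any function. The gap problem cannot be solved in time $f(k)N^{o(k)}$ for pMCs on the standard box. It cannot be solved in time $f(k)N^{o(k^2)}$ for pMDPs on $\mathrm{gp}$ or $\mathrm{wd}$.*

*Proof.* For any $\eta>0$, such an algorithm together with Theorem 4 or Theorem 7, for a sufficiently large fixed $k$, would solve 3-SAT in time $O(2^{\eta v})$. ∎

## 6. Conclusions

We have determined, under SETH, how the number of parameters enters the cost of approximate synthesis. For pMCs on a fixed box, each parameter costs a factor $\sqrt N$, whereas exact answers cost at least a factor $N$ per parameter. Nondeterminism removes this saving, and so do valuations near the boundary. When both are present, the exponent is quadratic in the number of parameters.

Some gaps remain. On boxes, the bounds match up to an additive constant in the exponent, which matters for small $k$. For pMCs on all valuations they differ by $O(\sqrt k)$. For pMDPs on all valuations, the leading coefficient of the exponent lies between $1/2$ and $1$. We have also not optimised the dependence on the precision or the constants that depend on $k$. Reducing these would be the next step towards using Theorem 1 in a model checker.
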